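\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hind}{\mathcal{H}_{\mathrm{ind}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Current fluctuations in the open zero-range process\\ with condensing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time current statistics of the one-dimensional open zero-range process beyond the threshold at which its product ground state ceases to be normalizable. For hopping rates with a finite limit, we bound the correction to the product formula above and below by a sum of single-site decay rates. For the standard rates $w_n=1+b/n$ we solve the single-site problem and find the leading singularity, including its amplitude, for any lattice size and asymmetry, provided that $b>1$ or only one site is critical. The exponent is $b+1$ for $b>1$. Just beyond the threshold the system is in a bound state, and the expected ``instantaneous condensate'' does not form. In the totally asymmetric case we obtain the exact large deviation function when one site is overloaded, and show that the formula known for constant rates fails at every supercritical current.
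\end{abstract}

\section{Introduction}

In the zero-range process (ZRP)~\cite{Spitzer} a lattice site holding $n$ particles emits one of them at a rate $w_n$ which is unaffected by the other sites. The model owes much of its popularity to the condensation transition that it shows when $w_n$ decreases slowly to a constant. The standard example is
\begin{equation}
w_n=1+b/n \qquad (n\geq1,\ b>0), \label{e:w}
\end{equation}
which condenses on a ring if $b>2$~\cite{EH,GSS}. On a chain coupled to reservoirs the steady state is a product measure~\cite{LMS}, so the open ZRP is a natural testing ground for the theory of non-equilibrium fluctuations.

Harris, R\'akos and Sch\"utz~\cite{HRS} computed the current generating function of the open chain from a product ansatz. Their result does not involve $w_n$, but it is justified only while the product state is normalizable. For totally asymmetric hopping with $w_n=1$ they also treated larger currents. There particles pile up in ``instantaneous condensates'' and the bonds act as independent Poisson processes. They expected this mechanism to be generic whenever the single-site partition function has a finite radius of convergence.

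Later work has developed this picture. The partially asymmetric model with $w_n=1$ was analysed in~\cite{HRS06,RH}, and the conditioned dynamics of one site in~\cite{HPS}. For queueing networks, Chernyak \emph{et al.}~\cite{CCGT} described a second-order transition at which a queue length diverges; sample-path large deviations for constant service rates are given in~\cite{AD,IR}. Hirschberg, Mukamel and Sch\"utz~\cite{HMS} transformed the biased chain into an effective ZRP and found supercritical regions in which condensates can grow. Gabrielli and Harris~\cite{GH} treat general graphs with rates growing at least linearly, for which there is no threshold. All the explicit calculations beyond the threshold that we know of are for rates which are constant, at least above some finite occupation. They do not cover~(\ref{e:w}).

Our aim is to treat these condensing rates. We find that the fluctuations do change character at the threshold, but by a different mechanism. The $b/n$ tail acts as an attractive Coulomb potential, and the product state gives way to a normalizable ground state which is not the product one. The order of the transition varies continuously with $b$, and for more slowly decaying rates it is infinite. The main results are the general estimate~(\ref{e:bounds}), the single-site solution~(\ref{e:char}), the $L$-site asymptotics~(\ref{e:main}) and, for totally asymmetric hopping, the bounds~(\ref{e:TA}).

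The paper is organized as follows. Section~\ref{s:model} introduces the model. In section~\ref{s:cf} we estimate the correction to the product formula for general rates. Section~\ref{s:cond} deals with the rates~(\ref{e:w}), first on one site and then on $L$ sites. In section~\ref{s:TA} we turn to arbitrarily large currents in the totally asymmetric model. Section~\ref{s:dis} summarizes the results and lists what remains open.

\section{Zero-range process with open boundaries}
\label{s:model}

\subsection{Definition of model}

The sites are $1,\dots,L$, and bond $k=0,\dots,L$ joins $k$ to $k+1$. Particles cross bond $k$ to the right with rate $p_kw_{n_k}$ and to the left with rate $q_kw_{n_{k+1}}$. For the reservoirs $0$ and $L+1$ the factor $w$ is replaced by one. We assume $p_k>0$ and $q_k\geq0$, and write
\[
p_0=\alpha,\qquad q_0=\gamma,\qquad p_L=\beta,\qquad q_L=\delta .
\]
The model of~\cite{HRS} has $p_k=p$ and $q_k=q$ in the bulk, but bond disorder causes no extra difficulty. Throughout, $w_0=0$, $w_n>0$ for $n\geq1$, and $w_n\to1$ as $n\to\infty$. The process starts from a fixed configuration $\bar n$.

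We write $A\simeq B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ stays between two positive constants. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

\subsection{Stationary state}

Consider a single random walker with rates $p_k$, $q_k$ which is absorbed at the reservoirs. Let $G_{ik}$ be the mean time that it spends at $k$ when started from $i$, and let $\pi_k$ be its probability of leaving on the right when started from $k$. We put
\[
\tau_k=G_{kk}.
\]
The stationary state of the ZRP is a product measure with fugacities $\alpha G_{1k}+\delta G_{Lk}$~\cite{LMS}. We assume that these are all less than one, so that there is no permanent condensate.

\section{Current fluctuations}
\label{s:cf}

\subsection{Definitions and notation}

Let $J_l(t)$ be the net number of jumps across bond $l$ up to time $t$. As in~\cite{HRS} we study
\[
e_l(\lambda)=\lim_{t\to\infty}-\frac1t\ln\langle\rme^{-\lambda J_l(t)}\rangle,\qquad
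\hat e_l(j)=\max_\lambda\{e_l(\lambda)-\lambda j\}.
\]
Where $e_l$ is differentiable, $\hat e_l$ is the large deviation function of $J_l/t$ by the G\"artner--Ellis theorem~\cite{DZ}. In our notation the product formula of~\cite{HRS} reads
\begin{equation}
e_*(\lambda)=\alpha\pi_1(1-\rme^{-\lambda})+\delta(1-\pi_L)(1-\rme^{\lambda}). \label{e:prod}
\end{equation}
The corresponding right and left product eigenvectors have fugacities
\begin{equation}
z_k=\alpha G_{1k}+\delta G_{Lk}\rme^{\lambda},\qquad \tilde z_k=1-\pi_k+\pi_k\rme^{-\lambda}\qquad(k\leq l). \label{e:fug}
\end{equation}
For $k>l$ these expressions are multiplied by $\rme^{-\lambda}$ and $\rme^{\lambda}$ respectively. The products
\[
\zeta_k=z_k\tilde z_k
\]
do not depend on $l$. They are convex in $\lambda$, and at $\lambda=0$ they are the stationary fugacities.

The product state can fail in two ways. Its norm diverges if some $\zeta_k>1$, and its sum over final configurations diverges if some $z_k>1$. We are concerned with the first failure, so we assume
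\begin{equation}
z_k(\lambda)<1\qquad\text{for all }k. \label{e:z}
\end{equation}
For the output bond $l=L$, this condition holds automatically for all $\lambda<0$, that is, for all biases towards larger currents.

\subsection{Effective process}
\label{ss:eff}

We first remove the product state by the transformation of~\cite{HMS}. Merge the reservoirs into one node $0$. Let $r_{ik}$ be the single-particle rate from node $i$ to node $k$, including the injection rates $r_{0k}$, and let $r_i=\sum_kr_{ik}$. Let $r^\lambda_{ik}$ be the same rates with rightward (leftward) jumps across bond $l$ weighted by $\rme^{-\lambda}$ ($\rme^{\lambda}$). With $z_0=\tilde z_0=1$, the usual one-step equations for $\pi_k$ and $G_{ik}$ give
\begin{equation}
\sum_kr^\lambda_{ik}\tilde z_k=r_i\tilde z_i,\qquad \sum_kz_kr^\lambda_{ki}=r_iz_i\quad(i\geq1),\qquad
\sum_kr^\lambda_{0k}\tilde z_k=r_0-e_*. \label{e:harm}
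\end{equation}

The \emph{effective process} is the ZRP with single-particle rates $r^\lambda_{ik}\tilde z_k/\tilde z_i$. We denote its generator, acting on functions of the configuration, by $-\cH$. By~(\ref{e:harm}) its total escape rate from any configuration is that of the original process minus $e_*$. Comparing the weights of a history in the two processes therefore gives
\begin{equation}
\langle\rme^{-\lambda J_l(t)}\rangle=\rme^{-te_*}\,Y(\bar n)\,\bigl(\rme^{-t\cH}Y^{-1}\bigr)(\bar n),\qquad Y(n)=\prod_k\tilde z_k^{\,n_k}. \label{e:doob}
\end{equation}

Introduce the measure, not necessarily of finite mass,
\[
\nu(n)=\prod_k\nu_k(n_k),\qquad \nu_k(n)=\frac{\zeta_k^n}{w_1\cdots w_n}.
\]
We write $(f,g)$ and $\|f\|$ for the scalar product and norm of $\ell^2(\nu)$. Let $n^k$ be the configuration $n$ with a particle added at $k$, with $n^0=n$, and put $\nabla_kf(n)=f(n^k)-f(n)$. Both $\cH$ and $\nabla_k$ are bounded on every $\ell^\theta(\nu)$.

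The quantities $Q_{ik}=z_ir^\lambda_{ik}\tilde z_k$ form a balanced flow on the nodes $0,\dots,L$. Indeed, (\ref{e:harm}) shows that inflow equals outflow at each $i\geq1$, and hence also at $0$. Since $\nu(n^i)w_{n_i+1}=\zeta_i\nu(n)$, we have
\begin{equation}
(g,\cH f)=\sum_n\nu(n)\sum_{i,k=0}^LQ_{ik}\,g(n^i)\,[f(n^i)-f(n^k)]. \label{e:form0}
\end{equation}
Because the flow is balanced, $g(n^i)$ may be replaced here by $\nabla_ig(n)$. This gives the representation on which the rest of the paper is based,
\begin{equation}
\cH=\sum_{i,k=1}^LM_{ik}\nabla_i^*\nabla_k,\qquad M_{ik}=z_i(r_i\delta_{ik}-r^\lambda_{ik})\tilde z_k. \label{e:form}
\end{equation}
In particular $\nu$ is invariant, so $\rme^{-t\cH}$ is a contraction on $\ell^1(\nu)$.

The matrix $M$ is in general not symmetric, but we shall need only two of its properties. First, it is positive definite, since
\[
\sum_{i,k=1}^LM_{ik}x_ix_k=\tfrac12\sum_{i,k=0}^LQ_{ik}(x_i-x_k)^2\qquad(x_0=0).
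\]
Second, on the sites $1,\dots,L$ the matrix $r^\lambda$ is obtained from $r$ by a diagonal similarity transformation, so that
\begin{equation}
(M^{-1})_{kk}=\tau_k/\zeta_k. \label{e:Minv}
\end{equation}

\subsection{Correction to the product formula}
\label{ss:bounds}

The operator $H_k=\zeta_k\nabla_k^*\nabla_k$ is the Hamiltonian of an isolated site with injection rate $\zeta_k$ and exit rate $w_n$. It is self-adjoint, and we denote the bottom of its spectrum by $\kappa(\zeta_k)$. Since $w_n\to1$, it is a compact perturbation of a Jacobi matrix with constant coefficients, so its essential spectrum begins at $(\sqrt{\zeta_k}-1)^2$. A zero mode must be constant. Hence $\kappa(\zeta)=0$ for $\zeta\leq1$, with a spectral gap if $\zeta<1$, while
\[
0<\kappa(\zeta)\leq(\sqrt\zeta-1)^2\qquad\text{for }\zeta>1 .
\]

Our first result is the following. \emph{Under condition~(\ref{e:z}), for any rates $w_n\to1$ and any bond $l$,}
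\begin{equation}
cK\;\leq\;e_l(\lambda)-e_*(\lambda)\;\leq\;CK,\qquad K=\sum_{k=1}^L\kappa(\zeta_k). \label{e:bounds}
\end{equation}
We do not assume here that the limit defining $e_l$ exists: (\ref{e:bounds}) holds for both the upper and the lower limit. The constants are independent of $w_n$ and locally uniform in $\lambda$. Thus, given~(\ref{e:z}), the product formula is exact if and only if all $\zeta_k\leq1$. Beyond that point the size of the correction is set by a one-dimensional problem, however many sites are supercritical. Comparisons of this kind for the spectral gap of stable networks can be found in~\cite{LS}.

For the lower bound, (\ref{e:form}) gives
\begin{equation}
\mathrm{Re}\,(f,\cH f)\geq c\sum_k\|\nabla_kf\|^2\geq cK\|f\|^2. \label{e:coer}
\end{equation}
So $\rme^{-t\cH}$ has norm at most $\rme^{-cKt}$ on $\ell^2(\nu)$, and at most one on $\ell^1(\nu)$. By Riesz--Thorin interpolation its norm on $\ell^\theta(\nu)$, $1<\theta\leq2$, is at most $\rme^{-2(1-1/\theta)cKt}$. Now $Y^{-1}\in\ell^\theta(\nu)$ if $\zeta_k\tilde z_k^{-\theta}<1$ for all $k$. By~(\ref{e:z}) this is true for some $\theta>1$, and the bound follows from~(\ref{e:doob}).

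For the upper bound we use the variational idea of Donsker and Varadhan~\cite{DV}. Restrict $\cH$ to configurations with at most $N$ particles. This gives a finite irreducible matrix with lowest eigenvalue $\Delta_N$ and positive eigenvector $h$, which we extend by zero. As $Y^{-1}\geq ch$, equation~(\ref{e:doob}) implies $e_l-e_*\leq\Delta_N$ for large $N$. If $f\geq0$ is supported on configurations with fewer than $N$ particles, then~(\ref{e:form0}) gives
\[
\Delta_N\|f\|^2=(f^2/h,\cH h)=\sum_n\nu(n)\sum_{i,k}Q_{ik}f(n^i)^2\Bigl[1-\frac{h(n^k)}{h(n^i)}\Bigr].
\]
Decompose the balanced flow $Q$ into cycles. Around a cycle the ratios of $h$ multiply to one. By the inequality of arithmetic and geometric means, a cycle of $s$ nodes and unit weight therefore contributes at most
\[
\sum_if_i^2-s\prod_if_i^{2/s}\leq C\sum_{i,k}(f_i-f_k)^2,\qquad f_i=f(n^i).
\]
The last inequality holds because both sides are homogeneous of degree two, and the left side vanishes to second order where all the $f_i$ are equal and positive. Hence $\Delta_N\|f\|^2\leq C\sum_k\|\nabla_kf\|^2$. We now take for $f$ a product of non-negative, finitely supported approximate minimizers of the single-site problems. This completes the proof of~(\ref{e:bounds}).

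As an illustration consider $w_n=1+b/n^\sigma$ with $0<\sigma<1$. The discrete Hardy inequality~\cite{Chen} states that $B\leq1/\kappa\leq4B$, where
\[
B=\sup_n\sum_{i\leq n}\nu(i)\sum_{i\geq n}\frac1{\zeta\nu(i)}
\]
and $\nu$ is the single-site weight. For $\zeta=1+\epsilon$ this weight decreases up to $n_*\simeq(b/\epsilon)^{1/\sigma}$ and then increases, by a factor of at least $1+c\epsilon$ per step beyond $2n_*$. So $B$ equals $1/\nu(n_*)$ up to powers of $\epsilon$, and $\ln\nu(n_*)\simeq\epsilon n_*-bn_*^{1-\sigma}/(1-\sigma)$. With $\epsilon=\max_k\zeta_k-1\to0^+$, (\ref{e:bounds}) then yields
\begin{equation}
\ln[e_l(\lambda)-e_*(\lambda)]\simeq-\frac{\sigma}{1-\sigma}\,b^{1/\sigma}\epsilon^{-(1-\sigma)/\sigma}. \label{e:ess}
\end{equation}
For these rates the threshold is an essential singularity.

\section{Condensing hopping rates}
\label{s:cond}

\subsection{Model and motivation}

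From now on the rates are given by~(\ref{e:w}). A site with $\zeta=1+\epsilon$ has drift $\epsilon-b/n$, so its occupation is pushed downwards as long as $n<b/\epsilon$. In the effective process a condensate eventually nucleates and grows. However, (\ref{e:doob}) and~(\ref{e:z}) penalize histories that end with a large pile. The relevant histories may therefore be the rare ones in which nucleation never takes place. We show that this is so, first for one site and then for the chain.

In the continuum, diffusion with such a drift is equivalent to the quantum Coulomb problem, as Fogedby and Metzler observed in the context of DNA bubbles~\cite{FM}. On the lattice we obtain a recurrence of associated Pollaczek type, which we solve by the classical generating function method~\cite{AI}.

\subsection{Single-site case}
\label{ss:single}

Let $\zeta>1$ and $0<E<(\sqrt\zeta-1)^2$. The equation $x^2-(\zeta+1-E)x+\zeta=0$ has roots $1<x_-<\sqrt\zeta<x_+$, and we define
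\[
\rho=\frac{x_-}{x_+},\qquad \mu=b\,\frac{x_--1}{x_+-x_-},\qquad A_n=\frac{b(b+1)\cdots(b+n-1)}{n!},\quad A_0=1 .
\]
\emph{The decay rate $\kappa(\zeta)$ is the unique value of $E$ for which $\mu<1$ and}
\begin{equation}
\mu\sum_{n=1}^\infty\frac{A_n\rho^n}{n-\mu}=1. \label{e:char}
\end{equation}
\emph{It is a simple eigenvalue lying strictly below the continuum. As $\epsilon=\zeta-1\to0^+$,}
\begin{equation}
\kappa(1+\epsilon)\simeq
\begin{cases}
\dfrac{1-b}{(2-b)^2}\,\epsilon^2 & 0<b<1,\\[3mm]
\dfrac{\epsilon^2}{\ln(1/\epsilon)} & b=1,\\[3mm]
\dfrac{b-1}{b}\,\epsilon^{b+1} & b>1.
\end{cases} \label{e:kappa}
\end{equation}
For comparison, $w_n=1$ gives $\kappa=(\sqrt\zeta-1)^2\simeq\epsilon^2/4$ and no bound state.

To derive these results, normalize a solution of the eigenvalue equation by $g_0=1$ and put $d_n=g_{n-1}-g_n$. The equation is
\begin{equation}
\zeta d_{n+1}-w_nd_n=Eg_n\qquad(n\geq0), \label{e:eig}
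\end{equation}
with no $d_0$ term since $w_0=0$. It determines $g$ uniquely, and shows that $g\in\ell^2(\nu)$ if and only if $d\in\ell^2(\nu)$. Subtract consecutive equations and write $d_n=nu_n$, with $u_0=0$. Then
\[
\zeta(n+1)u_{n+1}-[(\zeta+1-E)n+b]u_n+(n-1+b)u_{n-1}=0\qquad(n\geq1).
\]
Since $\zeta u_1=E$, the series $U(x)=\sum_nu_nx^n$ obeys
\[
(x-x_-)(x-x_+)U'+b(x-1)U=E,\qquad U(0)=0 .
\]
Its only possible finite singularities are at $x_\pm$. We have $\nu(n)\asymp\zeta^nn^{-b}$ and $x_-<\sqrt\zeta<x_+$, so $E$ is an eigenvalue precisely when $U$ is analytic at $x_-$. In terms of $v=(x_--x)/(x_+-x)$ the solution is
\[
U=\frac{E}{x_+-x_-}(1-v)^b\,v^\mu\int_v^\rho s^{-\mu-1}(1-s)^{-b}\,\rmd s .
\]
Expand $(1-s)^{-b}=\sum_nA_ns^n$ and integrate term by term. If $\mu$ is an integer, a logarithm appears and $U$ is singular at $v=0$. Otherwise $U$ is analytic there if and only if the coefficient of $v^\mu$ vanishes, that is, $\sum_{n\geq0}A_n\rho^n/(n-\mu)=0$. This is~(\ref{e:char}).

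As $E$ runs through its range, $\rho$ increases and $\mu$ increases from $0$ to $\infty$. While $\mu<1$, the left side of~(\ref{e:char}) increases from $0$ to $\infty$. There is thus exactly one eigenvalue with $\mu<1$, and it is the lowest.

For the asymptotics, note that $x_\pm-1$ have sum $\epsilon-E$, product $E$ and ratio $\mu/(\mu+b)$. Therefore
\begin{equation}
E=(\epsilon-E)^2\frac{\mu(\mu+b)}{(2\mu+b)^2},\qquad 1-\rho=\frac{(\epsilon-E)\,b}{(2\mu+b)\,x_+}, \label{e:Emu}
\end{equation}
where $E\leq\epsilon^2/4$. In particular $\rho\to1$. For $b<1$, the beta integral shows that the left side of~(\ref{e:char}) tends to
\[
1-\frac{\Gamma(1-\mu)\Gamma(1-b)}{\Gamma(1-b-\mu)},
\]
so $\mu\to1-b$. For $b\geq1$ the sum diverges as $\rho\to1$. Then $\mu\to0$, $1-\rho\simeq\epsilon$, and
\[
\frac1\mu\simeq\int_0^\rho\frac{(1-s)^{-b}-1}{s}\,\rmd s\simeq
\begin{cases}\ln(1/\epsilon)&b=1,\\ \epsilon^{1-b}/(b-1)&b>1.\end{cases}
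\]
Substitution in~(\ref{e:Emu}) gives~(\ref{e:kappa}).

We shall need two further facts for small $\epsilon$. First, the rest of the spectrum lies above the value of $E$ at which $\mu=1$. By~(\ref{e:Emu}) it therefore lies above
\begin{equation}
[1+o(1)]\,\frac{1+b}{(2+b)^2}\,\epsilon^2\;\geq\;(1+c)\,\kappa. \label{e:gap}
\end{equation}
Second, for $b>1$ the normalized ground state $g$ is tight, meaning that
\begin{equation}
\lim_{N\to\infty}\limsup_{\epsilon\to0}\|\one_{n\geq N}\,g\|=0. \label{e:tight}
\end{equation}
To see this, take the trial function $f(n)=\min\{1,\max(2-\epsilon n,0)\}$. On its support $\nu(n)\asymp(1+n)^{-b}$, so $f$ is tight and has energy $O(\epsilon^{b+1})=o(\epsilon^2)$. By~(\ref{e:gap}), its component orthogonal to $g$ tends to zero. Since $\|f\|\geq1$, (\ref{e:tight}) follows.

\subsection{$L$-site case}
\label{ss:L}

Let $\lambda_c$ be an endpoint of the interval on which all $\zeta_k<1$, and suppose that~(\ref{e:z}) holds at $\lambda_c$. Let $S$ be the set of \emph{critical} sites, those with $\zeta_k(\lambda_c)=1$. We take $\lambda$ just outside the interval and now write $\epsilon=|\lambda-\lambda_c|$. Since $\zeta_k$ is convex and $\zeta_k(0)<1$, we have $\zeta_k-1\asymp\epsilon$ for every $k\in S$. Equations~(\ref{e:bounds}) and~(\ref{e:kappa}) already give the order of the singularity in all cases.

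Our main result is more precise. \emph{Suppose that $b>1$, or that $b>0$ and $S$ consists of one site. Then, for all sufficiently small $\epsilon>0$, the limit $e_l(\lambda)$ exists and is analytic in $\lambda$, and}
\begin{equation}
e_l(\lambda)-e_*(\lambda)\simeq\sum_{k\in S}\frac{\kappa(\zeta_k)}{\tau_k}\qquad(\epsilon\to0). \label{e:main}
\end{equation}
\emph{Moreover there is no condensate. If histories on $[0,t]$ are weighted by $\rme^{-\lambda J_l(t)}$, the distribution of the configuration at time $s$ converges to a probability distribution as $s$ and $t-s$ tend to infinity.}

For example, take $L$ odd, $p=q=\beta=\gamma=1$ and $\alpha=\delta<1$, and measure the output current with $\lambda<0$. Then
\[
\zeta_k=\alpha\Bigl[1+\frac{4k(L+1-k)}{(L+1)^2}\sinh^2\frac\lambda2\Bigr]
\]
as in~\cite{HMS}. Only the central site is critical, and it has $\tau_k=(L+1)/4$. So for every $b>0$
\[
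e_L(\lambda)-e_*(\lambda)\simeq\frac{4}{L+1}\,\kappa\bigl(\alpha\cosh^2(\lambda/2)\bigr).
\]

The rest of this subsection contains the proof. We compare $\cH$ with the Hamiltonian of independent sites
\[
\Hind=\sum_k\frac{H_k}{\tau_k}=\sum_kD_k\nabla_k^*\nabla_k,\qquad D_k=\frac1{(M^{-1})_{kk}},
\]
where we have used~(\ref{e:Minv}). The comparison uses a corrector of the kind familiar from homogenization theory~\cite{BLP}. The coefficients $D_k$ are capacities of the non-reversible walk~\cite{GL}. Such capacities also govern the motion of the condensate in the closed ZRP~\cite{Seo}, and diagonal Green functions enter spectral estimates for stable constant-rate networks~\cite{IRT}.

\paragraph{Fast sites.}
The lowest eigenvalue of $\Hind$ is $\Delta_0=\sum_{k\in S}\kappa(\zeta_k)/\tau_k\asymp K$. It is simple. By~(\ref{e:gap}) and the gap at the non-critical sites, the remaining spectrum lies above $(1+c)\Delta_0$.

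If there is one critical site, let $F$ be the set of all the other sites. If there are several, so that $b>1$, let $F$ contain every site. For $k\in F$ let $g_k$ be the normalized ground state of $H_k$ and let $\Pi_k$ project onto it in the variable $n_k$. Then
\begin{equation}
H_k\geq\Gamma(1-\Pi_k)\quad\text{with}\quad\Gamma/K\to\infty,\qquad
\eta_N:=\limsup_{\epsilon\to0}\sum_{k\in F}\|\one_{n\geq N}\,g_k\|\;\underset{N\to\infty}{\longrightarrow}\;0. \label{e:fast}
\end{equation}
In the first case $\Gamma$ is a constant, and each $g_k$ is a constant function on a site whose fugacity is bounded away from one. In the second case $\Gamma=c\epsilon^2$ and $K\asymp\epsilon^{b+1}$, and we use~(\ref{e:gap}) and~(\ref{e:tight}).

\paragraph{Comparison of the inverses.}
We claim that in operator norm
\begin{equation}
\|\cH^{-1}-\Hind^{-1}\|=o(1/K). \label{e:res}
\end{equation}
The inverse $\cH^{-1}$ exists by~(\ref{e:coer}). Let $\phi$ and $\psi$ be real unit vectors, and put $f=\cH^{-1}\phi$ and $v=\Hind^{-1}\psi$. All the estimates below are uniform in $\phi$ and $\psi$. By~(\ref{e:coer}) and its analogue for $\Hind$,
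\[
\|\nabla_kf\|,\ \|\nabla_kv\|\leq CK^{-1/2}.
\]
The operators $\nabla_k^*\nabla_k$ commute and are non-negative, so $\|\nabla_k^*\nabla_kv\|\leq C$. It follows that
\begin{equation}
\|\nabla_k\nabla_mv\|\leq C\quad(k\neq m),\qquad\|\nabla_mv\|\leq C\quad(m\notin S), \label{e:easy}
\end{equation}
where the second bound uses the gap at a non-critical site.

For $m\in S$ put $u=\nabla_mv$ and $\chi=\nabla_m^*u$. Displaying only the variable $n=n_m$, we have $\chi(n)=(w_n/\zeta_m)u(n-1)-u(n)$. Hence
\[
\nabla_mu(n)=\Bigl(\frac{w_{n+1}}{\zeta_m}-1\Bigr)u(n)-\chi(n+1),\qquad\nu_m(n)u(n)=-\sum_{i\leq n}\nu_m(i)\chi(i).
\]
Given $\eta>0$, the coefficient of $u(n)$ in the first identity is smaller than $\eta$ in modulus for small $\epsilon$, except on a fixed finite range of $n$. On that range the second identity bounds $u$ by $\chi$. Thus $\|\nabla_mu\|\leq\eta\|u\|+C_\eta\|\chi\|$. Together with~(\ref{e:easy}) this gives
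\begin{equation}
\|\nabla_k\nabla_mv\|=o(K^{-1/2})\qquad\text{for all }k,m. \label{e:second}
\end{equation}
We also have
\begin{equation}
\|\one_{n_k\geq N}\nabla_mv\|\leq[C\eta_N+o(1)]K^{-1/2}\qquad(k\neq m). \label{e:tail}
\end{equation}
For $m\notin S$ this follows from~(\ref{e:easy}). For $m\in S$ we have $k\in F$, and we split $\nabla_mv$ using $\Pi_k$. The part in the range of $\Pi_k$ gives the term with $\eta_N$. By~(\ref{e:fast}) and~(\ref{e:easy}), the other part has norm at most $C\Gamma^{-1/2}=o(K^{-1/2})$.

Now let $V_{im}=D_m(M^{-1})_{mi}$, so that $V_{mm}=1$ and $\sum_iV_{im}M_{ik}=D_m\delta_{mk}$. For fixed $N$ define the corrected function
\[
\tilde v=v+\sum_m\sum_{i\neq m}V_{im}\min(n_i,N)\,\nabla_mv .
\]
Then $\|\tilde v-v\|\leq CNK^{-1/2}=o(1/K)$. The discrete product rule gives
\[
\nabla_k\tilde v=\sum_mV_{km}\nabla_mv-\sum_{m\neq k}V_{km}\one_{n_k\geq N}\nabla_mv+\sum_m\sum_{i\neq m}V_{im}\min(n_i+\delta_{ik},N)\nabla_k\nabla_mv .
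\]
By~(\ref{e:second}) and~(\ref{e:tail}), the last two sums have norm at most $[C\eta_N+o(1)]K^{-1/2}$. Using~(\ref{e:form}), we therefore find
\[
(\tilde v,\phi)=\sum_{i,k}M_{ik}(\nabla_i\tilde v,\nabla_kf)=\sum_kD_k(\nabla_kv,\nabla_kf)+R=(\psi,\cH^{-1}\phi)+R,
\]
with $|R|\leq[C\eta_N+o(1)]/K$. The left side equals $(\psi,\Hind^{-1}\phi)+o(1/K)$. Letting first $\epsilon\to0$ and then $N\to\infty$ proves~(\ref{e:res}).

\paragraph{The bound state.}
The self-adjoint operator $\Delta_0\Hind^{-1}$ has the simple eigenvalue $1$, and the rest of its spectrum is in $[0,1/(1+c)]$. By~(\ref{e:res}) and the stability of isolated eigenvalues~\cite{Kato}, $\cH$ has an isolated, algebraically simple eigenvalue $\Delta\simeq\Delta_0$. All its other spectral values have larger modulus. The eigenvalue is real because $\cH$ is real.

For a large constant $a$, the operator $a-\cH$ has non-negative entries, so its spectral radius belongs to its spectrum~\cite{Schaefer}. Write this radius as $a-\Delta'$. Then $\Delta'\leq\Delta$, while $\Delta'>0$ by~(\ref{e:coer}). Since $\Delta$ has the smallest modulus, $\Delta'=\Delta$. The remaining spectrum of $\cH$ is thus a compact subset of the disc $|a-x|\leq a-\Delta$ which omits the point $\Delta$. Its real part is therefore bounded below by a number greater than $\Delta$. Consequently
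\begin{equation}
\rme^{\Delta t}\rme^{-t\cH}\longrightarrow h\,(h^*,\cdot\,),\qquad(h^*,h)=1, \label{e:proj}
\end{equation}
in operator norm on $\ell^2(\nu)$. The limit preserves positivity, so the eigenfunctions $h$ and $h^*$ can be taken non-negative. By irreducibility they are strictly positive.

Conjugation by $\nu^{1/2}$ turns $\cH$ into a bounded operator on a fixed space, depending analytically on $\lambda$. So $\Delta$ is analytic in $\lambda$~\cite{Kato}.

\paragraph{The generating function.}
We cannot yet apply~(\ref{e:proj}) in~(\ref{e:doob}), because $Y^{-1}$ is only known to lie in $\ell^\theta(\nu)$ for some $1<\theta\leq2$. Let $\Lambda$ be the set of configurations with $n_k<N$ for all $k\in F$, where $N$ is fixed so that $\eta_N<1/2$. With $\Pi=\prod_{k\in F}\Pi_k$, (\ref{e:fast}) gives
\[
\|(1-\Pi)f\|^2\leq\Gamma^{-1}\sum_k(f,H_kf),\qquad\|\Pi f\|\leq\|\one_\Lambda f\|+\tfrac12\|f\|.
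\]
Hence $\mathrm{Re}\,(f,[\cH+\Gamma\one_\Lambda]f)\geq c\Gamma\|f\|^2$. Interpolating as in section~\ref{ss:bounds}, we see that $T_t=\rme^{-t(\cH+\Gamma\one_\Lambda)}$ has norm at most $\rme^{-c\Gamma t}$ on $\ell^\theta(\nu)$. For small $\epsilon$ this rate exceeds $\Delta$.

For fixed $\epsilon$, the weight $\nu$ is bounded below on $\Lambda$. Indeed, either $\Lambda$ is finite, or it extends only in the direction of the critical site, where $\nu$ grows. Multiplication by $\one_\Lambda$ therefore maps $\ell^\theta(\nu)$ boundedly into $\ell^2(\nu)$. Duhamel's formula
\[
\rme^{-t\cH}Y^{-1}=T_tY^{-1}+\Gamma\int_0^t\rme^{-(t-s)\cH}\,\one_\Lambda T_sY^{-1}\,\rmd s
\]
and~(\ref{e:proj}) now show that, for every configuration $n$,
\[
\rme^{\Delta t}\bigl(\rme^{-t\cH}Y^{-1}\bigr)(n)\longrightarrow h(n)\,\Gamma\int_0^\infty\rme^{\Delta s}\,(h^*,\one_\Lambda T_sY^{-1})\,\rmd s .
\]
The integral is finite and positive. By~(\ref{e:doob}), $e_l=e_*+\Delta$, which proves~(\ref{e:main}).

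Finally, in the weighted ensemble the probability of configuration $n$ at time $s$ is
\[
\frac{\rme^{-s\cH}(\bar n,n)\,\bigl(\rme^{-(t-s)\cH}Y^{-1}\bigr)(n)}{\bigl(\rme^{-t\cH}Y^{-1}\bigr)(\bar n)}\longrightarrow\nu(n)h^*(n)h(n).
\]
The right side sums to one, so no weight escapes to infinite occupation numbers.

\section{Totally asymmetric zero-range process}
\label{s:TA}

\subsection{Model and results}

We now take all $q_k=0$, keep the rates~(\ref{e:w}), and start from the empty lattice. The steady state requires $\alpha<p_k$ for $k\geq1$. Sites to the right of bond $l$ do not affect $J_l$ and can be deleted. Then
\[
z_k=\alpha/p_k,\qquad\zeta_k=\alpha\rme^{-\lambda}/p_k,\qquad\tau_k=1/p_k,\qquad e_*=\alpha(1-\rme^{-\lambda}),
\]
so~(\ref{e:z}) holds for all $\lambda$. Define
\begin{equation}
\Phi(j,r)=r-j+j\ln\frac jr,\qquad\Psi(j)=\max_{\zeta>0}\{\kappa(\zeta)-\Phi(j,\zeta)\}. \label{e:Psi}
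\end{equation}
Here $\Phi$ is the Poissonian rate function, and $\Psi$ is determined by~(\ref{e:char}).

If $\kappa(\zeta)$ is replaced by $(\sqrt\zeta-1)^2$ for $\zeta>1$, the maximum in~(\ref{e:Psi}) becomes $0$ for $j\leq1$ and $\Phi(j,1)$ for $j>1$. Since $0<\kappa(\zeta)<(\sqrt\zeta-1)^2$ for $\zeta>1$, we conclude that
\begin{equation}
\Psi(j)=0\quad(j\leq1),\qquad0<\Psi(j)<\Phi(j,1)\quad(j>1). \label{e:strict}
\end{equation}

Fix $j\geq\alpha$. Call a site $k\leq l$ \emph{overloaded} if $p_k<j$, and let $O$ be the ordered set of such sites. \emph{If $W\subset O$ contains no two consecutive members of $O$, then the upper and lower limits $I$ of $-t^{-1}\ln\Prob(J_l(t)\geq jt)$ satisfy}
\begin{equation}
\max_{1\leq k\leq l}p_k\Psi(j/p_k)\;\leq\;I-\Phi(j,\alpha)\;\leq\;\sum_{k\in W}p_k\Psi(j/p_k)+\sum_{k\in O\setminus W}\Phi(j,p_k). \label{e:TA}
\end{equation}
Before deriving these bounds we note their consequences.

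\begin{itemize}
\item When only one site is overloaded, the bounds coincide. In particular, for the model of~\cite{HRS} with bulk rate one and $\alpha<\beta<1$, the output current has the exact large deviation function
\[
\hat e_L(j)=\Phi(j,\alpha)+\beta\,\Psi(j/\beta)\qquad(\alpha\leq j\leq1)
\]
for every $L$. For $L=1$ this holds for all $j\geq\alpha$.

\item For $w_n=1$, the expression of~\cite{HRS} is $\Phi(j,\alpha)+\sum_{k\in O}\Phi(j,p_k)$. By~(\ref{e:strict}) and~(\ref{e:TA}), the true rate is strictly smaller for every $b>0$ and every current that overloads a site. For a bulk bond of the homogeneous chain and $j>1$, the difference is at least
\[
\lceil l/2\rceil\,[\Phi(j,1)-\Psi(j)].
\]
The picture of independent Poissonian bonds thus underestimates the probability by a factor which is exponential in $lt$.
\end{itemize}

Near the threshold, section~\ref{ss:L} gives more. For a bulk bond of the homogeneous chain all $l$ sites are critical together. If $b>1$, the Legendre transform of~(\ref{e:main}) is
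\[
\hat e_l(j)=\Phi(j,\alpha)+\max_\zeta\Bigl\{[1+o(1)]\,l\,\frac{b-1}{b}(\zeta-1)^{b+1}-\Phi(j,\zeta)\Bigr\}.
\]
Since $\Phi(j,\zeta)\simeq(\zeta-j)^2/2$, there is a local maximum at $\zeta-1\simeq j-1$. By concavity in $\lambda$ it is the global one. Hence
\begin{equation}
\hat e_l(j)-\Phi(j,\alpha)\simeq l\,\frac{b-1}{b}\,(j-1)^{b+1}\qquad(j\to1^+), \label{e:bulk}
\end{equation}
in place of $l(j-1)^2/2$ for constant rates.

\subsection{Derivation of the bounds}

\paragraph{Lower bound.}
Consider first a single site with exit rate $pw_n$, for which $\cH=pH_1$. If $\zeta>1$ the weight $\nu$ is bounded below, so $Y^{-1}\in\ell^\theta(\nu)\subset\ell^2(\nu)$. Then~(\ref{e:doob}) gives $e_1=e_*+p\kappa(\zeta)$. For $\zeta\leq1$ the same formula follows from~(\ref{e:bounds}). Chebyshev's exponential inequality therefore bounds the probability of an output of at least $jt$ by
\[
\exp\{-t[\Phi(j,\alpha)+p\Psi(j/p)+o(1)]\}.
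\]

Now return to the chain and fix $k\leq l$. As the lattice starts empty, $J_l\leq J_k$. Suppose that sites $1,\dots,k-1$ are started instead from their stationary distribution. Their output is then a Poisson process of rate $\alpha$, by Burke's theorem for open migration processes~\cite{Kelly}, so site $k$ is the single-site model. The empty configuration has positive stationary probability, so this change of initial condition alters our bound only by a constant factor. This proves the first inequality in~(\ref{e:TA}).

\paragraph{Upper bound for one segment.}
We exhibit histories of the required probability, using small parameters $\eta_1\ll\eta_2\ll\eta_3$. Consider an initially empty segment fed by a Poisson source of arbitrary rate $r$, with one overloaded site $m$. We claim that all its integrated currents stay within $C\eta_2t$ of the line $js$, for $0\leq s\leq t$, with probability at least
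\begin{equation}
\exp\{-t[\Phi(j,r)+p_m\Psi(j/p_m)+C\eta_2+o(1)]\}. \label{e:seg}
\end{equation}

Take first site $m$ alone. Let $\zeta>1$ be a maximizer in the definition of $\Psi(j/p_m)$, and let $g$ be the corresponding normalized ground state. The chain with birth rates $p_m\zeta g_{n+1}/g_n$ and death rates $p_mw_ng_{n-1}/g_n$ is reversible for the probability distribution $\nu g^2$. By the Hellmann--Feynman formula and the maximizing condition, its mean current is
\[
p_m\zeta\sum_n\nu(n)g_ng_{n+1}=p_m\zeta[1-\kappa'(\zeta)]=j .
\]
By the ergodic theorem, its input and output both stay within $\eta_1t$ of the line $js$ with probability tending to one. Relative to this chain, a history of the original site with $J$ arrivals has weight
\[
\Bigl(\frac{r}{p_m\zeta}\Bigr)^{J}\,\frac{g_0}{g_{n(t)}}\;\rme^{t[p_m\zeta-r-p_m\kappa(\zeta)]}.
\]
Since $n(t)$ is tight and $J/t\to j$, this gives~(\ref{e:seg}) for the single site. For later use we insert an initial interval of length $\eta_2t$ with no arrivals, which changes the exponent by $O(\eta_2t)$.

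Next consider the sites downstream of $m$. They have $p_k\geq j$ and $w_n\geq1$, so each emits a particle, when occupied, at least at the rings of a Poisson clock of rate $p_k$. Its occupation at time $s$ is thus at most the largest excess of arrivals over rings in an interval ending at $s$. Proceeding site by site, we find that all these occupations stay below $C\eta_1t$ with probability tending to one. These sites cost nothing.

For the sites upstream of $m$ we use time reversal. A history of these sites which starts and ends empty, and transmits $J$ particles, has weight
\[
r^J\rme^{-rt}\;\times\;\prod_{\text{jumps}}p_kw_{n_k}\;\exp\Bigl(-\int_0^t\sum_kp_kw_{n_k(s)}\,\rmd s\Bigr).
\]
The first factor is the Poisson weight of the input stream, and equally of the output stream. The second is unchanged if time and the direction of hopping are both reversed, because each occupation level is crossed equally often in the two directions. So we may generate these histories as follows. Choose the output as a Poisson stream, feed it backwards in time through the sites in reverse order, and require them to end empty.

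For the streams selected above, the preceding argument keeps the reversed occupations below $C\eta_1t$. They then drain during the idle interval of length $\eta_2t$, with probability tending to one. The upstream sites therefore also cost nothing, and~(\ref{e:seg}) follows. For a segment with no overloaded site the same bound holds without the term in $\Psi$: we tilt the source to rate $j$ and use the downstream argument.

\paragraph{Upper bound for the chain.}
First place $\lceil\eta_3t\rceil$ particles on each site of $O\setminus W$, leaving the other sites empty. This can be done by prescribing one jump per unit time, so it takes time $O(\eta_3t)$ and has probability at least $\rme^{-C\eta_3t}$. The piles cut the chain into segments, each containing at most one overloaded site. Each segment is fed either by the reservoir or by a pile.

If all the currents stay within $C\eta_2t$ of the line $js$, every pile keeps at least $\eta_3t/2$ particles. Its emission rate then lies between $p_k$ and $p_k+O(1/t)$. Up to a factor bounded below uniformly in $t$, the weight of such a history is the product of the weights for independent segments with Poisson sources. We multiply the estimates~(\ref{e:seg}) and send $\eta_1$, $\eta_2$, $\eta_3$ to zero in this order. This gives the second inequality in~(\ref{e:TA}) for the event $J_l\geq j't$, with any $j'<j$. For fixed $W$, the right side of~(\ref{e:TA}) is continuous from the right in $j$. Applying the estimate at a slightly larger current completes the proof.

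\section{Discussion}
\label{s:dis}

We have studied the current fluctuations of the open ZRP beyond the threshold at which the product ground state loses its norm. For any rates with a finite limit, the correction to the product formula is comparable to a sum of single-site decay rates [equation~(\ref{e:bounds})]. For $w_n=1+b/n$ these rates are given exactly by~(\ref{e:char}), and under the conditions of section~\ref{ss:L} the rest of the chain enters the leading singularity only through the single-particle times $\tau_k$ [equation~(\ref{e:main})]. The singularity is quadratic for $b<1$ and has exponent $b+1$ for $b>1$. The dividing value is $b=1$, at which the critical single-site measure becomes normalizable, rather than the value $b=2$ for condensation on a ring.

The change of behaviour at a critical current, and the dependence on the bond, survive as anticipated in~\cite{HRS}. The explanation by instantaneous condensates does not. A site with decreasing rates transmits particles faster when it holds fewer of them. A bias towards large currents therefore suppresses the condensate for the very rates that produce one on a ring.

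Several questions remain open. When $b\leq1$ and several sites are critical together, we have the order of the singularity but neither its amplitude nor a proof that all the sites are bound. Far from the threshold, with several overloaded sites, we have only the bounds~(\ref{e:bounds}) and~(\ref{e:TA}), and we have not shown that the long-time limit exists. We have also not treated the different transition which can occur in the partially asymmetric model when~(\ref{e:z}) fails first, where the final configuration carries an extensive number of particles~\cite{HRS06,RH}. Lastly, our constants depend on $L$, and estimates uniform in the system size would be needed to follow the bound state into the hydrodynamic regime considered in~\cite{HMS}.

\end{document}
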